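\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Conf}{Conf}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[The number of clustered excited states]{The exact number of clustered excited states of attractive Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mass-constrained Gross-Pitaevskii equation with attractive interaction in dimensions two and three, for a potential $V$ having a hypersurface $\Gamma$ of local minima or maxima. Luo, Peng and Yan proved existence and local uniqueness of solutions whose peaks tend to distinct non-degenerate critical points of $\Delta V|_\Gamma$. We allow any number of peaks at each point and count the solutions.

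A point carries exactly $0$, $1$ or $2^{n-1}$ clusters of $n\ge2$ peaks, according to its type. The only exception is a local maximum of $\Delta V|_\Gamma$ in dimension three, where we prove existence and non-uniqueness. In dimension two we also find on which side of the critical interaction strength each solution lies. The hypothesis $\sum\Delta V(b_i)\neq0$ of the earlier theorem is superfluous once two peaks share a limit, and a smooth counterexample shows that it cannot be removed otherwise.
\end{abstract}

\maketitle

\section{Introduction}

In the mean field approximation, a Bose-Einstein condensate (BEC) held in a trap $V\ge0$ is described by one wave function, which obeys the Gross-Pitaevskii equation \cite{Gross,Pit}. Its standing waves $u(x)e^{-i\mu t}$ are given by
\begin{equation}\label{GP}
-\Delta u+V(x)u=au^3+\mu u\quad\text{in }\R^N,\qquad N=2,3,
\end{equation}
together with
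\begin{equation}\label{mass}
\int_{\R^N}u^2=1 .
\end{equation}
The strength $a>0$ of the attraction is prescribed, and the chemical potential $\mu$ is unknown. Solutions are sought in $X=\{u\in H^1(\R^N):\int Vu^2<\infty\}$. Those which minimize the energy under \eqref{mass} are ground states, and the others are excited states.

Let $Q\in H^1(\R^N)$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and let $a_*=\int Q^2$. For $N=2$ the ground states collapse onto a minimum point of $V$ as $a\nearrow a_*$; see \cite{GS,GZZ,GLW}. Excited states made of $k$ rescaled copies of $Q$ appear as $a\to ka_*$ if $N=2$, and as $a\searrow0$ if $N=3$. Luo, Peng and Yan \cite{LPY} (see also the later version with Wei \cite{LPWY}) studied them for potentials of the following kind.

\medskip
\noindent\textbf{($V$).} \emph{$0\le V\in L^\infty_{loc}(\R^N)$. There is a smooth compact hypersurface $\Gamma$ without boundary, possibly disconnected, near which $V$ is smooth, and on which $\nabla V=0$ and $\partial_\nu^2V\ne0$. Here $\nu$ is the unit normal.}
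\medskip

We put
\[
h:=\Delta V|_\Gamma=\partial_\nu^2V|_\Gamma .
\]
A component of $\Gamma$ is a \emph{valley} if $h>0$ on it, and a \emph{ridge} if $h<0$. A critical point $b$ of $h$ is \emph{non-degenerate} if the Hessian $A_b$ of $h$ on the manifold $\Gamma$ is invertible. We write $\iota(b)$ for the number of negative eigenvalues of $A_b$.

\medskip
\noindent\textbf{Theorem A} (\cite[Theorems 1.2--1.4]{LPY}). \emph{Let $b_1,\dots,b_k\in\Gamma$ be pairwise distinct. If $k$-peak solutions concentrate at these points, then they are critical points of $h$. Conversely, let them be non-degenerate critical points, with $\sum_ih(b_i)\ne0$ if $N=2$. Then such a solution exists for $a$ near $ka_*$ with $(ka_*-a)\sum_ih(b_i)>0$ if $N=2$, and for small $a>0$ if $N=3$. It is locally unique under a second non-degeneracy condition, which involves the curvatures of $\Gamma$.}
\medskip

Much less is known about \emph{clusters}, in which several peaks have the same limit. One such solution is found in \cite[Theorem 4.6]{LPY} at an isolated maximum point of $h$. For the unconstrained semiclassical equation, Kang and Wei \cite{KW} constructed clusters at local maxima of the potential and excluded them at non-degenerate minima, and D'Aprile and Ruiz \cite{DR} treated saddle points. Normalized single peaks at isolated critical points are constructed in \cite{PPVV}, normalized clusters in \cite{ZZ}, and normalized multi-peak solutions of systems in \cite{HLLW}. Local uniqueness for a single peak, or for peaks with distinct limits, is the subject of \cite{Grossi,CLL}. We know of no uniqueness or counting result for clusters of \eqref{GP}--\eqref{mass} on $\Gamma$. This leaves three questions.

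\smallskip
\noindent\emph{\textup{(I)} Where on $\Gamma$ can peaks cluster, and in which patterns?}

\noindent\emph{\textup{(II)} How many solutions have prescribed numbers of peaks at prescribed points?}

\noindent\emph{\textup{(III)} Is the hypothesis $\sum_ih(b_i)\neq0$ needed?}
\smallskip

Let $\varrho>0$. A positive solution of \eqref{GP}--\eqref{mass} with $\mu=-\e^{-2}$ is a \emph{$k$-peak solution of accuracy $\varrho$} if there are centres $x_1,\dots,x_k$ such that
\begin{gather}
\e<\varrho,\qquad \dist(x_j,\Gamma)<\varrho,\qquad |x_j-x_l|>\e/\varrho\quad(j\ne l),\label{conf}\\
\Big\|\e\sqrt a\,u(\e\,\cdot)-\sum_{j=1}^kQ\big(\cdot-x_j/\e\big)\Big\|_{H^1(\R^N)}<\varrho .\label{close}
\end{gather}
The necessary condition of Theorem A remains true for clusters.

\begin{Thm}\label{T1}
Assume \textup{($V$)}. For any sequence of $k$-peak solutions whose accuracy tends to $0$, every limit point of the centres is a critical point of $h$.
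\end{Thm}

Now fix a finite set $\B$ of non-degenerate critical points of $h$ and positive integers $\mathbf k=(k_b)_{b\in\B}$ with sum $k$. A $k$-peak solution of accuracy $\varrho$ has \emph{type $\mathbf k$} if $k_b$ of its centres lie in $B_\varrho(b)$ for each $b\in\B$. Let $\NN(a)$ be the number of these solutions. Set $\mathfrak n(b,1)=1$, and for $n\ge2$ define $\mathfrak n(b,n)$ by the table
\[
\begin{array}{c|cc}
&\iota(b)=0&\iota(b)=1\\ \hline
h(b)>0&0&1\\
h(b)<0&1&2^{n-1}
\end{array}
\]

\begin{Thm}\label{T2}
Assume \textup{($V$)} and $N=2$. Put $S=\sum_bk_bh(b)$ and $\mathfrak n=\prod_b\mathfrak n(b,k_b)$. Suppose that $S\neq0$ or that some $k_b\ge2$. Let $\mathfrak e=1$ if $S>0$ and $\iota(b)=1$ for all $b$ with $k_b\ge2$, and let $\mathfrak e=0$ otherwise. Then for every small $\varrho>0$ there is $\theta>0$ such that
\[
\NN(a)=\begin{cases}
\mathfrak e,& ka_*-\theta<a<ka_*,\\
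0,&a=ka_*,\\
\mathfrak n-\mathfrak e,& ka_*<a<ka_*+\theta .
\end{cases}
\]
\end{Thm}

Let $\Conf_n$ be the space of $n$-point subsets of $\R^2$, and let $\cat$ be the Lusternik-Schnirelmann category, with $\cat(\text{point})=1$. By a theorem of Vassiliev \cite{Vas} (see also \cite{Roth}), $\cat\Conf_n\ge n-s_2(n)+1$, where $s_2(n)$ is the sum of the binary digits of $n$. In particular $\cat\Conf_n\ge2$ for $n\ge2$.

\begin{Thm}\label{T3}
Assume \textup{($V$)} and $N=3$. Put $\B_2=\{b\in\B:\iota(b)=2,\ k_b\ge2\}$ and $\mathfrak n=\prod_{b\notin\B_2}\mathfrak n(b,k_b)$. For every small $\varrho>0$ there is $\theta>0$ such that, for $0<a<\theta$,

\textup{(i)} $\NN(a)=\mathfrak n$ if $\B_2=\emptyset$ or $\mathfrak n=0$;

\textup{(ii)} $\NN(a)\ge\mathfrak n\cdot\cat\big(\prod_{b\in\B_2}\Conf_{k_b}\big)\ge2\mathfrak n$ if $\B_2\ne\emptyset$.
\end{Thm}

To read Theorem \ref{T3} as a criterion, let $\iota^*(b)=\iota(b)$ on a valley and $\iota^*(b)=\iota(b)+1$ on a ridge. A solution of type $\mathbf k$ exists if and only if $\iota^*(b)\ge1$ whenever $k_b\ge2$. There is exactly one if and only if $\iota^*(b)=1$ whenever $k_b\ge2$.

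The numbers in the table come from the shape of a cluster. On a ridge the peaks form \emph{columns} normal to $\Gamma$, with spacing about $4\e|\log\e|$. On a valley every column is a single peak. If $\iota(b)=0$ there is only one column. If $\iota(b)=1$ the columns stand in a row along the negative direction of $A_b$, and each ordered list of heights occurs exactly once. There are $2^{n-1}$ such lists with sum $n$.

For example, a planar potential with an elliptic valley has exactly $4k$ solutions with $k$ peaks on the ellipse when $a$ is slightly below $ka_*$ (Appendix \ref{AC}). Theorem A accounts for $\binom4k$ of them.

Theorem \ref{T2} omits only the case where $S=0$ and all $k_b=1$. There local uniqueness can fail.

\begin{Thm}\label{T4}
Let $N=2$. There are $V\in C^\infty(\R^2)$, satisfying \textup{($V$)} and tending to $+\infty$ at infinity, and non-degenerate critical points $b_1\ne b_2$ of $h$ with $h(b_1)+h(b_2)=0$, such that for $\mathbf k=(1,1)$ and every small $\varrho$,
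\[
\NN(2a_*)=\infty\qquad\text{and}\qquad \NN(a)\to\infty\ \text{ as }a\to2a_* .
\]
\end{Thm}

Compared with \cite{LPY}, we use one non-degeneracy condition instead of two, and no growth condition on $V$. On the other hand we take $V$ smooth near $\Gamma$, whereas \cite{LPY} is stated for $C^4$ potentials. Theorem \ref{T3}(ii) is only a lower bound. Remark \ref{R} shows that the number of solutions in that case is not determined by $\mathbf k$, $\iota$ and the sign of $h$.

The proofs start from the classical finite-dimensional reduction \cite{FW}, and the balance between the potential and the attraction of neighbouring peaks is the mechanism of \cite{KW}. The difficulty is that normal forces have size $\e^4$ and tangential forces have size $\e^6$, up to logarithms, and both act within one cluster. For the cubic nonlinearity the error in the reduced energy is almost $\e^8$, which is below both scales. Interpolation transfers this bound to all derivatives. This takes the place of the Pohozaev identities of \cite{LPY}, and it also gives the monotonicity of the mass.

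Section \ref{S2} expands the reduced energy, and Section \ref{S3} finds the columns. Section \ref{S4} counts the solutions for fixed $\mu$. The constraint is imposed in Section \ref{S5}, and Section \ref{S6} contains the counterexample. Two elementary lemmas and some examples are in the Appendix.

\section{Some estimates for the reduced energy}\label{S2}

With $\lambda=-\mu=\e^{-2}$ and $w=\sqrt a\,u$, the problem becomes
\begin{equation}\label{NLS}
-\Delta w+(\lambda+V)w=w^3,\qquad w\in X,
\end{equation}
with $\int w^2=a$. We use the words accuracy and type for solutions of \eqref{NLS} as well. Put
\begin{gather*}
J_\lambda(w)=\frac12\int\big(|\nabla w|^2+(\lambda+V)w^2\big)-\frac14\int w^4,\qquad I=\e^{4-N}J_\lambda,\\
\|w\|^2=\e^{4-N}\int\big(|\nabla w|^2+(\lambda+V)w^2\big),\qquad (f,g)=\e^{2-N}\int fg .
\end{gather*}
The norm $\|w\|$ dominates the $H^1$ norm of $\e w(\e\,\cdot)$.

We recall from \cite{GNN,Kwong} that the kernel of $\mathcal L=-\Delta+1-3Q^2$ is spanned by the $\partial_iQ$, and that $Q(r)\sim-Q'(r)\sim c\,r^{-(N-1)/2}e^{-r}$ as $r\to\infty$. By the equation, every $(-1)^jQ^{(j)}$ has the same asymptotics. Pohozaev's identity gives $E:=\frac14\int Q^4=a_*/(4-N)$. Define $\psi(|y|)=\int Q^3(z)Q(z-y)\,dz$. Dominated convergence gives $c_0>0$ with
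\begin{equation}\label{psi}
(-1)^j\psi^{(j)}(d)=(c_0+o(1))\,d^{-\frac{N-1}2}e^{-d}\quad\text{as }d\to\infty,\qquad j=0,1,2,\dots
\end{equation}
We shall often use the interpolation inequality on a fixed box,
\begin{equation}\label{interp}
\|f\|_{C^m}\le C\|f\|_{C^0}^{1-m/m'}\|f\|_{C^{m'}}^{m/m'},\qquad m<m'.
\end{equation}

Let $\mathcal D_\varrho$ be the set of $(\lambda,x)$, $x=(x_1,\dots,x_k)$, satisfying \eqref{conf}. Let $V_j$ be the value of $V$ on the component of $\Gamma$ nearest to $x_j$, and let $\e_j=(\lambda+V_j)^{-1/2}$. Fix a radial cut-off $\chi$ equal to $1$ near $0$, and set
\[
U_j=\chi(\cdot-x_j)\,\e_j^{-1}Q\Big(\frac{\cdot-x_j}{\e_j}\Big),\qquad W=\sum_jU_j,\qquad Z_{ji}=\e\frac{\partial U_j}{\partial x_{j,i}} .
\]
The support of $\chi$ is taken so small that $V$ is smooth near that of $W$, and that the $U_j$ belonging to different components have disjoint supports. A \emph{scaled derivative} is any product of the operators $\lambda\partial_\lambda$ and $\e\,\partial/\partial x_{j,i}$.

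\begin{Prop}\label{red}
There are $\varrho_0,r_0>0$ such that for $(\lambda,x)\in\mathcal D_{\varrho_0}$ the system
\begin{equation}\label{proj}
I'(W+v)=\sum_{j,i}c_{ji}(Z_{ji},\cdot),\qquad (v,Z_{ji})=0\ \text{ for all }j,i,
\end{equation}
has exactly one solution $(v,c)$ with $\|v\|\le r_0$. If $\tilde v$ satisfies the same orthogonality conditions and $\|\tilde v\|\le r_0$, then
\begin{equation}\label{lip}
\|v-\tilde v\|+|c|\le C\|I'(W+\tilde v)\| .
\end{equation}
The function $K(\lambda,x)=J_\lambda(W+v)$ has the following properties.

\textup{(i)} $K$ is smooth, and each scaled derivative of $\e^{4-N}K$ is bounded.

\textup{(ii)} $W+v$ solves \eqref{NLS} if and only if $\nabla_xK=0$. In that case $W+v>0$ and $2\partial_\lambda K=\int(W+v)^2$.

\textup{(iii)} A $k$-peak solution of small accuracy $\varrho$ equals $W+v$ after its centres are moved by $o(1)\e$, where $o(1)\to0$ as $\varrho\to0$. The new centres are unique up to a permutation.
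\end{Prop}

\begin{proof}
The linearization of \eqref{proj} in $(v,c)$ at $0$ is Fredholm of index zero. We claim that its inverse is uniformly bounded if $\varrho_0$ is small. Otherwise there is a sequence with $\varrho_0\to0$ and $\|v\|+|c|=1$ whose images tend to $0$. Since $I''(W)Z_{ji}\to0$ and the Gram matrix of the $Z_{ji}$ tends to a positive multiple of the identity, testing with $Z_{ji}$ gives $c\to0$. Any weak limit of $\e v(x_j+\e\,\cdot)$ lies in $\ker\mathcal L$ and is orthogonal to it, so it vanishes. Hence $\e^{4-N}\int W^2v^2\to0$. Testing with $v$ now gives $\|v\|\to0$, a contradiction.

As $\|I'(W)\|\to0$ when $\varrho_0\to0$ (see \eqref{res} below), the contraction principle gives $(v,c)$ and \eqref{lip}. All scaled derivatives of $W$ and $Z_{ji}$ are bounded in norm, and $I$ is a quartic polynomial with uniformly bounded coefficients. Repeated differentiation of \eqref{proj} therefore proves (i). No derivative of $V$ enters these bounds.

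Next,
\[
\e^{5-N}\partial_{x_{l,i'}}K=\sum_{j,i}c_{ji}\big[(Z_{ji},Z_{li'})-(\e\partial_{x_{l,i'}}Z_{ji},v)\big],
\]
and the matrix in brackets is invertible. So $\nabla_xK=0$ exactly when $c=0$, and then the chain rule gives $\partial_\lambda K$. The negative part of $w=W+v$ satisfies $w_-\le|v|$. Testing \eqref{NLS} with it gives $\|w_-\|^2\le C\|v\|^2\|w_-\|^2$. Thus $w\ge0$, and $w>0$ by the maximum principle.

For (iii), let $\bar w=\e w(\e\,\cdot)$. By \eqref{NLS} and \eqref{close},
\[
\e^2\int V(\e z)\bar w^2=\int\big(\bar w^4-|\nabla\bar w|^2-\bar w^2\big)=o(1),
\]
so $\|w-W\|=o(1)$. Consider $\big((w-W,Z_{ji})\big)_{j,i}$ as a function of $x/\e$. At the given centres it is $o(1)$ and its derivative is uniformly invertible. Its second derivatives are bounded. Hence it has exactly one zero in a ball of fixed radius, and this zero is at distance $o(1)$. There $w-W$ solves \eqref{proj} with $c=0$. Two sets of centres for the same $w$ are $o(1)\e$-close after a permutation, which gives uniqueness.
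\end{proof}

Put
\[
\Theta=\max_{j\ne l}e^{-|x_j-x_l|/\e},\qquad D=\max_j\dist(x_j,\Gamma),\qquad \Lambda=\Theta+\e^2(D+\e)^2,
\]
with $\Theta=0$ if $k=1$, and
\[
\Phi(x_j)=\frac{\e_j^{4-N}}2\int(V-V_j)U_j^2=\frac{\e_j^2}2\int\big(V(x_j+\e_jz)-V_j\big)\chi^2(\e_jz)Q^2(z)\,dz .
\]

\begin{Prop}\label{exp}
After decreasing $\varrho_0$, we have on $\mathcal D_{\varrho_0}$
\begin{equation}\label{Kexp}
K=\sum_j\e_j^{N-4}\Big[E+\Phi(x_j)-\frac12\sum_{l\ne j}\psi\Big(\frac{|x_j-x_l|}{\e_j}\Big)\Big]+\e^{N-4}R,
\end{equation}
where $R$ and each of its scaled derivatives are $O(\Lambda^{15/8})$.
\end{Prop}

\begin{proof}
Fix a small $\delta>0$. Both $J_\lambda(W)$ and $J'_\lambda(W)$ split over the components of $\Gamma$. Near one component, rescale by $\e_j$ and write $y_j=x_j/\e_j$, $Q_j=Q(\cdot-y_j)$ and $\mathsf V(z)=\e_j^2(V(\e_jz)-V_j)$. The cut-offs produce errors $O(e^{-c/\e})$, and we omit them. On the support of the rescaled $W$,
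\[
|\mathsf V(z)|\le C\e^2(D+\e)^2(1+|z-y_j|)^2 .
\]
Also $Q_jQ_l\le C\Theta^{1-\delta}e^{-\delta|z-y_j|}$ for $j\ne l$. The residual is $\mathsf V\sum Q_j+\sum Q_j^3-(\sum Q_j)^3$, and estimating it in $L^2$ gives
\begin{equation}\label{res}
\|I'(W)\|\le C\Lambda^{1-\delta}.
\end{equation}
By \eqref{lip}, $I(W+v)-I(W)=O(\Lambda^{2-2\delta})$.

In the energy of $\sum Q_j$, each pair $j<l$ contributes $\psi(|y_j-y_l|)$ through the $H^1$ norm, and $-2\psi(|y_j-y_l|)$ through $Q_j^3Q_l$ and $Q_jQ_l^3$. Every other mixed quartic monomial has the form $(Q_jQ_l)(Q_{j'}Q_{l'})$ with $j\ne l$ and $j'\ne l'$. Its integral is $O(\Lambda^{2-2\delta})$, and so is $\int\mathsf VQ_jQ_l$. Thus $R=O(\Lambda^{2-2\delta})$.

On the box $|\log(\lambda'/\lambda)|\le\delta$, $|x'_{j,i}-x_{j,i}|\le\e$ we have $\Lambda(\lambda',x')\le C\Lambda(\lambda,x)^{1-\delta}$. There all scaled derivatives of $R$ are bounded, by Proposition \ref{red}(i) and \eqref{psi}. Now apply \eqref{interp} in the variables $(\log\lambda',x'/\e)$, with $\delta$ small and $m'$ large.
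\end{proof}

\section{Locating the peaks and the Proof of Theorem \ref{T1}}\label{S3}

Put $\ell=|\log\e|$. We write $\tO(f)$ for a quantity bounded by $C\ell^Cf$ for some constant $C$. Peaks near different components of $\Gamma$ interact in \eqref{Kexp} only through exponentially small terms. When we work near one component, or near a point $b$ of it, $\e$ and $\ell$ stand for
\[
\e_b=(\lambda+V(b))^{-1/2},\qquad \ell_b=|\log\e_b| .
\]
Since $\e_b^{-1}-\lambda^{1/2}=O(\lambda^{-1/2})$, no error estimate is affected. By Taylor's formula and the symmetry of $Q$, we have in $C^2$ near the component
\begin{equation}\label{Phi}
\Phi=2\alpha\e^2(V-V(b))+\beta\e^4\Delta V+\beta'\e^6\Delta^2V+O(\e^7),
\end{equation}
where $\alpha=a_*/4$, $\beta=\frac1{4N}\int|z|^2Q^2$ and $\beta'$ is a constant.

In this section we consider a sequence $(\lambda,x)\in\mathcal D_\varrho$ with $\varrho\to0$ and $\nabla_xK=0$, and we pass to subsequences freely. Write $y_j=x_j/\e$, $d_{jl}=|y_j-y_l|$, $\omega(d)=-\psi'(d)/d$ and $\omega_{jl}=\omega(d_{jl})>0$. By Proposition \ref{exp},
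\begin{equation}\label{force}
\e\nabla\Phi(x_j)+\sum_{l\ne j}\omega_{jl}(y_j-y_l)=O(\Lambda^{15/8}).
\end{equation}

\begin{Lem}\label{rough}
We have $\Theta\le C\e^4\ell^2$ and $D\le C\e\ell^2$. In particular the right side of \eqref{force} is $O(\e^7)$.
\end{Lem}

\begin{proof}
Since $|\nabla V|\ge c\dist(\cdot,\Gamma)$ near $\Gamma$, \eqref{Phi} and \eqref{force} give $\e^3D\le C(\Theta+\e^5+\Lambda^{15/8})$. Moreover $\Lambda^{15/8}\le C(\Theta+\e^3D+\e^5)^{5/4}$. Hence
\[
\e^3D\le C(\Theta+\e^5),\qquad\Lambda^{15/8}\le C(\Theta+\e^5)^{5/4}.
\]
It remains to bound $\Theta$, and we may assume $\Theta\ge\e^4$. Then $d=\min d_{jl}\le4\ell+1$. Join $j$ and $l$ when $d_{jl}\le2d$. Let $\C$ be the connected component of a closest pair, and let $\bar y$ be the mean of its points. Multiply \eqref{force} by $y_j-\bar y$ and sum over $\C$. Since $|D^2\Phi|\le C\e^2$ and $|y_j-\bar y|\le2kd$, we get
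\[
c\,\Theta\le\sum_{j<l\text{ in }\C}\omega_{jl}d_{jl}^2\le C\e^4d^2+Cd\,\Theta^{5/4}.
\]
The first inequality uses \eqref{psi} and $N\le3$. As $d\,\Theta^{1/4}\to0$, the last term can be absorbed.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
By Proposition \ref{red} we may assume $\nabla_xK=0$. Join $j$ and $l$ when $d_{jl}\le10\ell$, and let $\C$ be a connected component. Take the scaled Fermi coordinates $(\xi,\eta)\in\R^{N-1}\times\R$ of Appendix \ref{AB}, based at the projection $b'\in\Gamma$ of one of its points. For $j\in\C$ we have $\xi_j,\eta_j=\tO(1)$. Put $F=\max_{j\ne l\text{ in }\C}\omega_{jl}|\xi_j-\xi_l|$, with $F=0$ if $\C$ is one point. By Lemmas \ref{rough} and \ref{fermi}, the equations $\nabla_{\xi_j}K=0$ and $\partial_{\eta_j}K=0$ give
\begin{align}
\e^5(\alpha\eta_j^2+\beta)\nabla h(b')+\sum_{l\in\C\setminus\{j\}}\omega_{jl}(\xi_j-\xi_l)&=\tO(\e^6+\e F),\label{tan}\\
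2\alpha h(b')\e^4\eta_j+\sum_{l\in\C\setminus\{j\}}\omega_{jl}(\eta_j-\eta_l)&=\tO(\e^5).\label{nor}
\end{align}
If $F>0$, let it be attained at $j_0,l_0$, and let $e$ be the direction of $\xi_{j_0}-\xi_{l_0}$. Sum the $e$-component of \eqref{tan} over those $j$ for which $\xi_j\cdot e\ge\xi_{j_0}\cdot e$. Interactions inside this set cancel. The others are non-negative, and one of them equals $F$. Therefore
\begin{equation}\label{flux}
F=\tO\big(\e^5|\nabla h(b')|+\e^6\big).
\end{equation}
Summing \eqref{tan} over all of $\C$ gives $\e^5|\nabla h(b')|=\tO(\e^6+\e F)$. With \eqref{flux} this yields
\begin{equation}\label{loc}
|\nabla h(b')|=\tO(\e).
\end{equation}
Every centre in $\C$ is within $\tO(\e)$ of $b'$, so the theorem follows.
\end{proof}

Let $b$ be a non-degenerate critical point of $h$. The energy of a column of height $n$ at $b$ is
\[
T_n(\eta)=h(b)\sum_{j=1}^n(\alpha\eta_j^2+\beta)-\e^{-4}\sum_{j<l}\psi(\eta_l-\eta_j),\qquad \eta_{j+1}-\eta_j\ge3\ell .
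\]
If $h(b)<0$, Lemma \ref{chain} with $\kappa=4$ shows that $T_n$ has exactly one critical point $\eta^{(n)}$. It is symmetric about $0$, and its gaps are $4\ell+O(\log\ell)$. For either sign of $h(b)$ we have $\eta^{(1)}=0$.

\begin{Prop}\label{cols}
In the coordinates based at $b$, the centres tending to $b$ split into sets $\C_1,\dots,\C_P$, of sizes $n_1,\dots,n_P$, with the following properties.

\textup{(i)} If $h(b)>0$, then all $n_p=1$.

\textup{(ii)} After ordering, $(\eta_j)_{j\in\C_p}=\eta^{(n_p)}+\tO(\e)$.

\textup{(iii)} If $\zeta_p$ is the mean of the $\xi_j$ over $\C_p$, then $\zeta_p=\tO(1)$ and $\xi_j=\zeta_p+\tO(\e)$ for $j\in\C_p$.

\textup{(iv)} $\psi(d_{jl})=\tO(\e^6)$ when $j$ and $l$ lie in different sets.
\end{Prop}

\begin{proof}
By \eqref{loc} and non-degeneracy, all these centres are within $\tO(\e)$ of $b$. So \eqref{tan}--\eqref{flux} hold with $b'=b$ and with $\C$ the set of all of them. In particular
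\begin{equation}\label{flux2}
\omega_{jl}|\xi_j-\xi_l|=\tO(\e^6).
\end{equation}
Join $j$ and $l$ when $d_{jl}\le5\ell$, and let the $\C_p$ be the connected components. For joined points $\omega_{jl}\ge c\e^5\ell^{-2}$, so \eqref{flux2} gives (iii).

Inside $\C_p$ we now have $d_{jl}=|\eta_j-\eta_l|+\tO(\e^2)$, while $d_{jl}\ge4\ell-O(\log\ell)$ by Lemma \ref{rough}. Interactions with the other sets are $O(\e^5)$. Thus \eqref{nor} says that $\nabla T_{n_p}(\eta)=\tO(\e)$ for $\eta=(\eta_j)_{j\in\C_p}$. If $h(b)<0$, (ii) follows from Lemma \ref{chain}(i). If $h(b)>0$, then $\eta\cdot\nabla T_{n_p}(\eta)\ge2\alpha h(b)|\eta|^2$. So $\eta=\tO(\e)$, which forces $n_p=1$.

Each $\eta^{(n)}$ has the entry $0$ if $n$ is odd, and entries $\pm(2+o(1))\ell$ if $n$ is even. So for $p\ne q$ there are $j\in\C_p$ and $l\in\C_q$ with $|\eta_j-\eta_l|\le\frac52\ell$. Since $d_{jl}>5\ell$, we obtain $|\zeta_p-\zeta_q|\ge4\ell$. Now \eqref{flux2} and \eqref{psi} give (iv).
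\end{proof}

\section{Existence and local uniqueness of clusters}\label{S4}

For each $b\in\B$ fix heights $(n_1,\dots,n_P)$ with sum $k_b$, all equal to $1$ if $h(b)>0$. Let $\C_p$ index the $p$-th column, and let $(\eta^0_j)_{j\in\C_p}=\eta^{(n_p)}$. Proposition \ref{cols} suggests the change of variables
\[
\eta_j=\eta_j^0+\e\hat\eta_j,\qquad\xi_j=\zeta_p+\e\hat\xi_j\quad(j\in\C_p),\qquad\sum_{j\in\C_p}\hat\xi_j=0 .
\]
We write $\z$ for the collection of the variables $(\hat\eta,\hat\xi,\zeta)$ at all the points of $\B$. Define
\begin{gather*}
m_p=\sum_{j\in\C_p}\big(\alpha(\eta_j^0)^2+\beta\big),\qquad
\psi_{pq}(t)=\sum_{j\in\C_p,\ l\in\C_q}\psi\Big(\sqrt{t^2+(\eta_j^0-\eta_l^0)^2}\Big),\\
\tau_b=\sum_pT_{n_p}(\eta^{(n_p)}),\qquad
G_b(\zeta)=\frac12\sum_pm_pA_b\zeta_p\cdot\zeta_p-\e^{-6}\sum_{p<q}\psi_{pq}(|\zeta_p-\zeta_q|).
\end{gather*}
With $g_1,g_2$ from Lemma \ref{fermi}, define also
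\begin{align*}
H_b(\hat\eta,\hat\xi)={}&\frac12\sum_p\Big(D^2T_{n_p}(\eta^{(n_p)})\big[\hat\eta|_{\C_p},\hat\eta|_{\C_p}\big]+\e^{-4}\sum_{j<l\text{ in }\C_p}\omega(|\eta_j^0-\eta_l^0|)\,|\hat\xi_j-\hat\xi_l|^2\Big)\\
&+\sum_j\big(\partial_\eta g_1(0,\eta^0_j)\hat\eta_j+g_2(0,\eta_j^0)\big).
\end{align*}
The Hessian of $H_b$ has a uniformly bounded inverse. Indeed, the $\hat\eta$-block is definite, with eigenvalues of modulus at least $2\alpha|h(b)|$. In the $\hat\xi$-block, neighbours in a column have a coefficient bounded below, by \eqref{gap}. So $H_b$ has one critical point, which is $\tO(1)$.

For fixed $L$, let $\Omega_L$ be the set of $(\lambda,\z)$ with $\lambda$ large, $|\z|\le\ell^L$, and $\e^{-6}\psi_{pq}(|\zeta_p-\zeta_q|)\le\ell^L$ for any two columns at the same point. Each $\psi_{pq}$ contains a term with $|\eta_j^0-\eta_l^0|\le\frac52\ell$. Hence
\begin{equation}\label{sep}
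|\zeta_p-\zeta_q|\ge5\ell\quad\text{on }\Omega_L .
\end{equation}

\begin{Prop}\label{nf}
On $\Omega_L$,
\begin{equation}\label{NF}
K=\sum_{b\in\B}\e_b^{N-4}\Big[k_bE+\e_b^4\tau_b+\e_b^6(H_b+G_b)\Big]+\e^{N-4}R_1 ,
\end{equation}
where $R_1=\tO(\e^7)$, and each derivative of $R_1$ in $(\log\lambda,\z)$ is $O(\e^{13/2})$.
\end{Prop}

\begin{proof}
Here $\Lambda=\tO(\e^4)$, so $R=O(\e^7)$ in \eqref{Kexp}. Peaks at different points of $\B$ have exponentially small interaction. For $j\in\C_p$, Lemma \ref{fermi} gives
\begin{align*}
\Phi(x_j)={}&\e^4h(b)(\alpha\eta_j^2+\beta)+\tfrac12\e^6\big(\alpha(\eta^0_j)^2+\beta\big)A_b\zeta_p\cdot\zeta_p+\e^5g_1(0,\eta_j^0)\\
&+\e^6\big[\nabla_sg_1(0,\eta_j^0)\cdot\zeta_p+\partial_\eta g_1(0,\eta_j^0)\hat\eta_j+g_2(0,\eta_j^0)\big]+\tO(\e^7).
\end{align*}
The terms $g_1(0,\eta_j^0)$ and $\nabla_sg_1(0,\eta_j^0)$ sum to zero over $\C_p$, because $g_1$ is odd in $\eta$ and the column is symmetric. For $j,l$ in the same column, \eqref{dist} and \eqref{gap} give
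\[
-\psi(d_{jl})=-\psi(|\eta_j-\eta_l|)+\tfrac12\e^2\omega(|\eta_j^0-\eta_l^0|)\,|\hat\xi_j-\hat\xi_l|^2+\tO(\e^7).
\]
For $j\in\C_p$ and $l\in\C_q$ with $p\neq q$,
\[
\psi(d_{jl})=\psi\Big(\sqrt{|\zeta_p-\zeta_q|^2+(\eta_j^0-\eta_l^0)^2}\Big)\big(1+\tO(\e)\big).
\]
Adding these, and expanding $T_{n_p}$ to second order at its critical point, we get $R_1=\tO(\e^7)$.

By Lemma \ref{chain}, every derivative of $x_j$ in $(\log\lambda,\z)$ is $\tO(\e)$. With Proposition \ref{red}(i), this shows that every derivative of $R_1$ is $\tO(1)$. By \eqref{gap}, the unit box in $(\log\lambda,\z)$ about a point of $\Omega_L$ lies in $\Omega_{L'}$ for a fixed $L'$. So \eqref{interp} completes the proof.
\end{proof}

Let $\B_2$ be as in Theorem \ref{T3}; it is empty if $N=2$. For $b\notin\B_2$, call an ordered list $(n_1,\dots,n_P)$ of positive integers with sum $k_b$ \emph{admissible} if
\[
\text{all }n_p=1\ \text{ when }h(b)>0,\qquad P=1\ \text{ when }\iota(b)=0 .
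\]
There are $\mathfrak n(b,k_b)$ admissible lists. A \emph{pattern} is a choice of one for each $b\notin\B_2$. Thus there are $\mathfrak n$ patterns.

\begin{Prop}\label{branch}
Suppose $\B_2=\emptyset$. Each pattern gives a smooth branch $w_\lambda$, $\lambda\ge\lambda_0$, of positive solutions of \eqref{NLS} of type $\mathbf k$, whose accuracy tends to $0$ as $\lambda\to\infty$. These branches are disjoint, and they contain every solution of type $\mathbf k$ and sufficiently small accuracy. On each branch,
\begin{equation}\label{val}
\mathcal E(\lambda):=J_\lambda(w_\lambda)=\sum_b\e_b^{N-4}\big[k_bE+\e_b^4\tau_b+\e_b^6\sigma_b\big]+\e^{N-4}R_2 .
\end{equation}
Here $\sigma_b$ is the value of $H_b+G_b$ at the point $\z^0$ defined below. Together with all their derivatives in $\log\lambda$, we have $\tau_b,\sigma_b=\tO(1)$ and $R_2=O(\e^{13/2})$.

If $\mathfrak n=0$, there is no solution of type $\mathbf k$ and small accuracy, whether or not $\B_2$ is empty.
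\end{Prop}

\begin{proof}
\textbf{Step 1: the model.} Fix a pattern and $b\in\B$. If $P=1$, then $G_b$ is a non-degenerate quadratic form, and we put $\zeta^0=0$. Otherwise $\iota(b)=1$. Let $e_b$ be a unit eigenvector for the negative eigenvalue $-\gamma_b$ of $A_b$, chosen once and for all. The restriction of $G_b$ to $\zeta_p=z_pe_b$, $z_{p+1}-z_p\ge3\ell$, is a function $\mathcal T$ as in Lemma \ref{chain}, with $\kappa=6$ and weights $\gamma_bm_p$. Let $z^0$ be its critical point, and put $\zeta^0_p=z^0_pe_b$.

In general,
\begin{equation}\label{gradG}
\nabla_{\zeta_p}G_b=m_pA_b\zeta_p+\sum_{q\ne p}\varpi_{pq}(\zeta_p-\zeta_q),\qquad
\varpi_{pq}=-\frac{\psi_{pq}'(|\zeta_p-\zeta_q|)}{\e^6|\zeta_p-\zeta_q|}>0 .
\end{equation}
So $\zeta^0$ is a critical point of $G_b$. Write $\zeta_p^+$ for the component of $\zeta_p$ in the positive eigenspace of $A_b$. The Hessian at $\zeta^0$ is the direct sum of $D^2\mathcal T(z^0)\le-c$ and the form
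\[
\sum_pm_pA_b\zeta_p^+\cdot\zeta_p^++\sum_{p<q}\varpi_{pq}|\zeta_p^+-\zeta_q^+|^2\ge c|\zeta^+|^2 .
\]
Adjoining the critical points of the $H_b$, we get a critical point $\z^0(\lambda)$ of $\sum_b(H_b+G_b)$ whose Hessian has a uniformly bounded inverse. Its derivatives in $\log\lambda$ are $\tO(1)$, and the unit ball about it lies in some $\Omega_L$.

\textbf{Step 2: existence.} On that ball all derivatives of $H_b+G_b$ are $\tO(1)$. By \eqref{NF}, the equation $\nabla_\z K=0$ reads
\begin{equation}\label{approx}
\nabla(H_b+G_b)=O(\e^{1/2}),\qquad b\in\B,
\end{equation}
and the derivatives of the right side are also $O(\e^{1/2})$. By the contraction principle it has exactly one solution $\z(\lambda)$ with $|\z-\z^0|\le\e^{1/4}$, and $|\z(\lambda)-\z^0|=O(\e^{1/2})$. Implicit differentiation shows that $\z(\lambda)$ is smooth, with derivatives $\tO(1)$ in $\log\lambda$. Proposition \ref{red} gives $w_\lambda$.

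Since $\z^0$ is critical for the model, \eqref{NF} gives \eqref{val} with $R_2=\tO(\e^7)$. The derivatives of $R_2$ are $\tO(1)$, hence $O(\e^{13/2})$ by \eqref{interp}. The centres determine the columns, as the components of the graph $d_{jl}\le5\ell$, and also their order along $e_b$. So different patterns give different solutions, by Proposition \ref{red}(iii).

\textbf{Step 3: there is no other solution.} It suffices to show that any sequence of solutions of type $\mathbf k$, with accuracy tending to $0$, has a subsequence on one of the branches. By Propositions \ref{red} and \ref{cols}, a subsequence lies in some $\Omega_L$ for fixed heights. So \eqref{approx} holds. The variables $(\hat\eta,\hat\xi)$ are then within $O(\e^{1/2})$ of the critical point of $H_b$. If $P=1$, we also get $\zeta_1=O(\e^{1/2})$.

Let $P\ge2$ and $b\notin\B_2$. Multiply \eqref{gradG} by $\zeta_p^+$ and sum over $p$. This gives $|\zeta^+|=O(\e^{1/2})$. If $\iota(b)=0$, then $\zeta=\zeta^+$, which contradicts \eqref{sep}. So $\iota(b)=1$ and $\zeta_p=z_pe_b+O(\e^{1/2})$. Label the columns so that $z_p$ increases. Then $z_{p+1}-z_p\ge3\ell$ by \eqref{sep}, and $\nabla\mathcal T(z)=\tO(\e^{1/2})$. Lemma \ref{chain}(i) gives $|z-z^0|=\tO(\e^{1/2})$.

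Thus the list of heights is admissible at every $b\notin\B_2$, which proves the last assertion. If $\B_2=\emptyset$, we have also shown $|\z-\z^0|\le\e^{1/4}$, so $\z=\z(\lambda)$ by Step 2.
\end{proof}

\section{The mass constraint and the Proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}

On a branch, $M(\lambda)=\int w_\lambda^2$ equals $2\mathcal E'(\lambda)$, by Proposition \ref{red}(ii). We call a pattern \emph{flat} if all its heights are $1$.

\begin{Prop}\label{mono}
If $N=3$, then $M(\lambda)\sim ka_*\lambda^{-1/2}$. If $N=2$, then
\[
M(\lambda)-ka_*\sim\begin{cases}
\displaystyle\frac{a_*}6\sum_b|h(b)|\sum_p(n_p^3-n_p)\,\frac{\log^2\lambda}{\lambda^2},&\text{if the pattern is not flat},\\[3mm]
-2\beta S\lambda^{-2},&\text{if it is flat and }S\ne0,\\[1mm]
\displaystyle\frac{3\beta}2\sum_{k_b\ge2}\gamma_b(k_b^3-k_b)\,\frac{\log^2\lambda}{\lambda^3},&\text{if it is flat, }S=0,\ \max k_b\ge2 .
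\end{cases}
\]
In all these cases $M$ is strictly monotone for large $\lambda$.
\end{Prop}

\begin{proof}
Write $\lambda_b=\lambda+V(b)$, so that $\ell_b=\frac12\log\lambda_b$. For $N=3$, \eqref{val} gives $\mathcal E=a_*\sum k_b\lambda_b^{1/2}+\tO(\e^3)$, and this may be differentiated twice in $\log\lambda$. Both assertions follow.

For $N=2$,
\[
\mathcal E=\sum_b\Big[\frac{a_*}2k_b\lambda_b+\lambda_b^{-1}\tau_b+\lambda_b^{-2}\sigma_b\Big]+O(\lambda^{-9/4}),
\]
again with derivatives. The first term contributes the constant $ka_*$ to $M$. Note that if $f(\ell)\sim-c\ell^2$ with $c>0$, and $f',f''=O(\ell)$, then for $j\ge1$
\begin{equation}\label{diff}
\frac{d}{d\lambda}\frac{f(\ell_b)}{\lambda_b^{j}}\sim\frac{jc\,\ell^2}{\lambda^{j+1}},\qquad
\frac{d^2}{d\lambda^2}\frac{f(\ell_b)}{\lambda_b^{j}}\sim-\frac{j(j+1)c\,\ell^2}{\lambda^{j+2}} .
\end{equation}
A column of height $1$ contributes the constant $\beta h(b)$ to $\tau_b$. By Lemma \ref{chain}(ii), a column of height $n\ge2$ contributes a function $f$ as above, with $c=\frac{a_*}3|h(b)|(n^3-n)$. If the pattern is not flat, these terms dominate, and \eqref{diff} with $j=1$ applies.

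If the pattern is flat, then
\[
\sum_b\lambda_b^{-1}\tau_b=\beta\sum_b\frac{k_bh(b)}{\lambda+V(b)}=\beta S\lambda^{-1}+O(\lambda^{-2}),
\]
with derivatives. This settles the case $S\ne0$. For a flat pattern all $\eta_j^0=0$, so the critical value of $H_b$ is independent of $\lambda$. That of $G_b$ is $0$ if $k_b=1$. If $k_b\geq2$, Lemma \ref{chain}(ii) shows that it is a function $f$ as above, with $c=\frac32\beta\gamma_b(k_b^3-k_b)$. When $S=0$ these terms dominate, and \eqref{diff} with $j=2$ applies.
\end{proof}

The second formula corresponds to \cite[Proposition 3.5]{LPY}, where the constant is twice ours. Our constant agrees with the one in \cite{GS} for the harmonic trap.

\begin{proof}[\textbf{Proof of Theorems \ref{T2} and \ref{T3}(i)}]
If $\mathfrak n=0$, use the last assertion of Proposition \ref{branch}. Otherwise take $\lambda_0$ so large that $M$ is strictly monotone on every branch. For small $\varrho$, all solutions counted by $\NN(a)$ lie on these branches. A branch contains at most one solution of mass $a$. It contains none unless $a$ lies strictly on the side from which $M$ approaches its limit. If $a$ lies on that side and is close to the limit, the branch contains one, and $\lambda$ is so large that this solution has accuracy $\varrho$.

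For $N=3$ we have $M\searrow0$ on all $\mathfrak n$ branches. For $N=2$, Proposition \ref{mono} shows that $M\searrow ka_*$ unless the pattern is flat and $S>0$, in which case $M\nearrow ka_*$. There is at most one flat pattern, and it exists exactly when $\iota(b)=1$ for all $b$ with $k_b\ge2$. This gives the stated numbers.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(ii)}]
Fix a pattern, and take all heights equal to $1$ at the points of $\B_2$. Let $\zeta'$ collect the variables $\zeta$ at these points. Steps 1 and 2 of Proposition \ref{branch} apply to the remaining variables, with $\zeta'$ as a further parameter. Eliminating them, we obtain a smooth function
\[
\hat K(\lambda,\zeta')=\mathcal E_0(\lambda)+\sum_{b\in\B_2}\e_b^5G_b+O(\e^{11/2}),\qquad\mathcal E_0=ka_*\sqrt\lambda+\tO(\e).
\]
Both estimates hold with derivatives in $(\log\lambda,\zeta')$, as long as $\zeta'$ satisfies the bounds defining $\Omega_L$. Critical points of $\hat K-a\lambda/2$ give solutions of mass $a$. By the uniqueness in Step 2, $\hat K$ is invariant under permutations of the peaks at each $b\in\B_2$. So we may regard $\zeta'$ as a point of $Y=\prod_{b\in\B_2}\Conf_{k_b}$.

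For small $a$, define a large $\lambda_a$ by $2\mathcal E_0'(\lambda_a)=a$. Evaluate $\e$, $\ell$ and $G=\sum_{b\in\B_2}G_b$ at $\lambda_a$. Every term of $G$ is non-positive. Hence $Y_1=\{G\ge-\ell^3\}$ is compact in $Y$, and its points satisfy the bounds defining $\Omega_4$ for $\lambda\in[\lambda_a/2,2\lambda_a]$. On this interval $\hat K-a\lambda/2$ is strictly concave in $\lambda$. Its maximum is attained at a point $\lambda_a(1+\tO(\e^6))$ which depends smoothly on $\zeta'$. The maximum value has the form
\[
\mathcal E_0(\lambda_a)-a\lambda_a/2+\e^5f(\zeta'),\qquad f=G+o(1)\ \text{ uniformly on }Y_1 .
\]
So $Y_2=\{\zeta'\in Y_1:f\ge-\ell^{5/2}\}$ is a compact subset of the interior of $Y_1$. It is invariant under the ascending gradient flow of $f$.

The space $Y$ has the homotopy type of a finite complex, so it can be deformed into a compact subset $Y_0$. After a dilation, all mutual distances in the configurations of $Y_0$ are at least $7$. Then $G\ge-C\ell^2$ on $\ell Y_0$, and so $\ell Y_0\subset Y_2$. Thus $Y_2$ has category $\cat Y$ in $Y$. By the Lusternik-Schnirelmann theorem, $f$ has at least $\cat Y$ critical points. Different critical points and different patterns give different solutions, by Proposition \ref{red}(iii). Finally $\cat Y\ge2$, since each factor is a retract of $Y$.
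\end{proof}

\begin{Rem}\label{R}
Let $N=3$, $\B=\{b\}$, $k_b=2$, $h(b)>0$ and $\iota(b)=2$. If $V$ is invariant under rotations about the normal line at $b$, then $\NN(a)=\infty$ for small $a$, because the two centres of a solution cannot both lie on that line.

If instead $A_b$ has eigenvalues $A_1\ne A_2$, then $\NN(a)=2$. Indeed, \eqref{approx} and \eqref{gradG} give $\zeta_1+\zeta_2=O(\e^{1/2})$ and $(\beta A_b+2\varpi_{12})(\zeta_2-\zeta_1)=O(\e^{1/2})$. So both $\zeta_p$ are within $O(\e^{1/2})$ of one of the two eigenlines. On each line Lemma \ref{chain} gives one unordered critical pair. It is non-degenerate, since the transverse eigenvalues of the Hessian on the first line are $\beta A_2$ and $\beta(A_2-A_1)$, and similarly on the second. The proofs of Propositions \ref{branch} and \ref{mono} then give exactly two branches, each with monotone mass.
\end{Rem}

\section{A non-uniqueness result and the Proof of Theorem \ref{T4}}\label{S6}

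Let $\Gamma\subset\R^2$ consist of two disjoint smooth closed curves, the $i$-th being straight near a point $b_i$. Near $b_i$ the Fermi coordinates $(s,r)$ are Cartesian. Choose a smooth $h\ne0$ on $\Gamma$, with $h=1+s^2$ near $b_1$ and $h=-1-s^2$ near $b_2$. Take a smooth $V_0\ge1$ which tends to $+\infty$ at infinity and equals $2+\frac12hr^2$ near $\Gamma$.

Fix a small $r_1>0$ and a cut-off $0\le\chi_1\le1$, supported in $[-r_1,r_1]$ and equal to $1$ near $0$. Let $p$ be smooth, even and supported in $[-r_1,r_1]$, with $|p|<1$ and Taylor series $\sum_{j\ge2}p_jr^{2j}$. Define $V_p$ by adding $\chi_1(s)p(r)$ to $V_0$ near $b_1$. It satisfies ($V$) with the same $h$. Proposition \ref{branch} gives one branch of type $(1,1)$, with energy $\mathcal E_p$ and mass $M_p$. Put
\[
\e=(\lambda+2)^{-1/2},\qquad f_p(\lambda)=\mathcal E_p(\lambda)-a_*(\lambda+2),\qquad\text{so that}\quad 2f_p'=M_p-2a_* .
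\]

\begin{Lem}\label{flat}
There is a sequence $(p_j)_{j\geq 2}$ such that, for every $p$ with these Taylor coefficients, $f_p=O(\e^n)$ for all $n$.
\end{Lem}

\begin{proof}
Rescaled about $b_i$, equation \eqref{NLS} becomes
\[
-\Delta\bar w+\bar w+\e^2\big(V_p(b_i+\e z)-2\big)\bar w=\bar w^3 .
\]
The potential here has a Taylor series $\sum_{j\ge1}\e^{2j+2}\Pi_j(z)$, where the polynomials $\Pi_j$ are even in each variable. The operator $\mathcal L$ is invertible on Schwartz functions with this symmetry. So there is a formal solution $Q+\sum_{j\ge1}\e^{2j+2}\bar w_j$ with coefficients in that class.

Truncate the two series, undo the scaling, multiply by $\chi(\cdot-b_i)$ and add. For any given $n\ge8$ this produces $\widetilde W$ with $\|I'(\widetilde W)\|=O(\e^n)$. Take $x=(b_1,b_2)$, that is, $\z=0$. By parity $\widetilde W-W$ is orthogonal to the $Z_{ji}$, so \eqref{lip} gives $\|W+v-\widetilde W\|+|c|=O(\e^n)$. Hence $\nabla_\z K=O(\e^{n-2})$ at $\z=0$. Since $V_p$ is even in $r$ near $b_i$, we have $g_1=0$ there, and so $\z^0=0$. Step 2 of Proposition \ref{branch} now gives $\z(\lambda)=O(\e^{n-6})$, and therefore $\mathcal E_p=J_\lambda(\widetilde W)+O(\e^n)$.

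It follows that $f_p$ has an asymptotic series $\sum_{j\ge1}c_j\e^{2j}$, with $c_1=\beta(h(b_1)+h(b_2))=0$. The number $p_j$ first enters the rescaled potential and the formal solution at order $\e^{2j+2}$. Because $Q$ is a critical point of the limiting functional, its effect on the energy through the formal solution is of higher order. So for $j\geq2$
\[
c_j=\frac{p_j}2\int z_2^{2j}Q^2+\big(\text{a function of }p_2,\dots,p_{j-1}\big).
\]
Choose the $p_j$ successively so that all $c_j$ vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
By Borel's lemma there is $p_*$ with these Taylor coefficients and $|p_*|<\frac12$. Consider the Fr\'echet space of smooth even functions $q$, supported in $[-r_1,r_1]$, which vanish to infinite order at $0$. Its convex open subset $\mathcal U=\{\|q\|_{C^8}<\frac12\}$ is a Baire space.

The construction of the branch for $p=p_*+q$ is uniform in $q\in\mathcal U$. Indeed, the bounds on scaled derivatives of $K$ and $\Phi$ use only the supremum of $V$ near $\Gamma$, and the expansions use only a $C^8$ bound. So the branch is defined on a common half-line $\lambda\ge\lambda_0$, with centres $b_i+o(\e)$. By the implicit function theorem it depends smoothly on $q$ along segments, and
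\begin{equation}\label{HF}
\frac d{dt}f_{p+t\tilde q}(\lambda)=\frac12\int\chi_1(s)\tilde q(r)\,w_{\lambda,t}^2 ,
\end{equation}
where $w_{\lambda,t}$ is the solution for $p+t\tilde q$. In particular $f_{p_*+q}(\lambda)$ is continuous in $q$. So for integers $n\ge\lambda_0$ the sets
\[
\mathcal O_n^\pm=\{q\in\mathcal U:\ \pm f_{p_*+q}(\lambda)>0\text{ for some }\lambda>n\}
\]
are open.

They are also dense. Fix $q\in\mathcal U$ and $m\ge8$. Let $\chi_2\ge0$ be smooth, even, non-zero and supported in $1\le|r|\le2$. For large $\lambda$ put $\tilde q(r)=\pm\e^{m+1}\chi_2(r/\e)$. Then $\|\tilde q\|_{C^m}=O(\e)$. By \eqref{HF} and Lemma \ref{flat},
\[
f_{p_*+q+\tilde q}(\lambda)=\pm\Big(\frac12\int\chi_2(z_2)Q^2+o(1)\Big)\e^{m+1},
\]
so $q+\tilde q\in\mathcal O_n^\pm$.

Take $q$ in the intersection of all the $\mathcal O_n^\pm$, and let $p=p_*+q$. Then $f_p$ takes both signs on every half-line, and hence so does $2f'_p=M_p-2a_*$. Both conclusions follow for $V=V_p$ from the intermediate value theorem.
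\end{proof}

\section*{Appendix}
\appendix

\section{Chains of peaks}\label{AA}

Let $\kappa\in\{4,6\}$ and let $\ell$ be large. On the convex set $\mathcal Z=\{z\in\R^n:z_{p+1}-z_p\ge3\ell\}$ consider
\[
\mathcal T(z)=-\frac12\sum_pm_pz_p^2-e^{\kappa\ell}\sum_{p<q}\psi_{pq}(z_q-z_p).
\]
Here $m_p\ge c_1>0$. Each $\psi_{pq}(t)$ is a sum of a fixed number of terms $\psi(\sqrt{t^2+\varsigma^2})$ with $\varsigma=O(\ell)$, and at least one of them has $|\varsigma|\le\frac52\ell$. The $m_p$ and the $\varsigma$ are smooth functions of $\ell$, and are $\tO(1)$ together with all their derivatives.

\begin{Lem}\label{chain}
\textup{(i)} We have $D^2\mathcal T\le-c_1$ on $\mathcal Z$. There is exactly one critical point $z^0$, and $c_1|z-z^0|\le|\nabla\mathcal T(z)|$ on $\mathcal Z$. The point $z^0$, its derivatives in $\ell$, and the numbers $e^{\kappa\ell}\psi_{pq}(z_q^0-z_p^0)$ are $\tO(1)$.

\textup{(ii)} Suppose that all $m_p$ equal a constant $m$ and all $\psi_{pq}=\psi$. Then $z^0_{n+1-p}=-z_p^0$, and
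\begin{equation}\label{gap}
z^0_{p+1}-z^0_p=\kappa\ell+O(\log\ell),\qquad c\ell\le e^{\kappa\ell}\psi(z^0_{p+1}-z_p^0)\le C\ell .
\end{equation}
The critical value $f(\ell)=\mathcal T(z^0)$ satisfies
\[
f=-\frac{m\kappa^2}{24}(n^3-n)\ell^2+O(\ell\log\ell),\qquad f',f''=O(\ell).
\]
\end{Lem}

\begin{proof}
(i) With $d=\sqrt{t^2+\varsigma^2}$, the second derivative of $\psi(d)$ in $t$ is $\psi''(d)t^2/d^2+\psi'(d)\varsigma^2/d^3$. By \eqref{psi} it is positive for $t\ge3\ell$. This gives the concavity. On $\partial\mathcal Z$ some term has $d\le(9+\frac{25}4)^{1/2}\ell<3.91\ell$, so $\mathcal T\le-e^{\ell/20}$ there. At $z_p=7p\ell$ we have $\mathcal T=\tO(1)$. Hence the maximum is attained at an interior point $z^0$, where every term of $\mathcal T$ is $\tO(1)$. Uniqueness and the inequality follow from concavity. By \eqref{psi}, all derivatives of $\mathcal T$ in $(\ell,z)$ are $\tO(1)$ at $z^0$. Implicit differentiation bounds the derivatives of $z^0$.

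(ii) The symmetry follows from uniqueness. Adding the equations $\partial_q\mathcal T=0$ for $q>p$, and using $\sum z_q^0=0$, we find
\[
e^{\kappa\ell}\sum_{i\le p<q}|\psi'(z^0_q-z^0_i)|=m\sum_{q>p}z^0_q=\frac mn\sum_{i\le p<q}(z^0_q-z^0_i).
\]
The left side is comparable to $e^{\kappa\ell}\psi(z^0_{p+1}-z_p^0)$. The right side is at least $c\ell$ and is $\tO(1)$. This gives the first part of \eqref{gap}. The right side is then $O(\ell)$, which gives the second part. The formula for $f$ follows.

Put $\Sigma=e^{\kappa\ell}\sum_{p<q}\psi(z^0_q-z^0_p)=O(\ell)$. Then
\[
f'=-\kappa\Sigma,\qquad f''=-\kappa^2\Sigma+\mathcal T_{\ell z}(-\mathcal T_{zz})^{-1}\mathcal T_{z\ell}.
\]
By \eqref{psi} and the Cauchy-Schwarz inequality, for any $y\in\R^n$,
\[
|\mathcal T_{\ell z}\cdot y|^2=\kappa^2\Big|e^{\kappa\ell}\sum_{p<q}\psi'(z^0_q-z^0_p)(y_q-y_p)\Big|^2\le C\,\Sigma\,\big(-\mathcal T_{zz}[y,y]\big).
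\]
So the last term of $f''$ is $O(\Sigma)$.
\end{proof}

\section{Calculations in Fermi coordinates}\label{AB}

Given $b'\in\Gamma$, write $\Gamma$ near $b'$ as a graph $s\mapsto\varphi(s)$ over its tangent space, with $\varphi(0)=b'$. The Fermi coordinates $(s,r)$ and their scaled version $(\xi,\eta)$ are defined by
\[
x=\varphi(s)+r\nu(\varphi(s)),\qquad s=\e\xi,\quad r=\e\eta .
\]
We write $h(s)$ for $h(\varphi(s))$. The estimates below are uniform in $b'$.

\begin{Lem}\label{fermi}
For points with $\xi,\eta=\tO(1)$ we have
\begin{gather}
d_{jl}^2=(\eta_j-\eta_l)^2+\big(1+\tO(\e)\big)|\xi_j-\xi_l|^2,\label{dist}\\
\tfrac12\nabla_{\xi_j}d^2_{jl}=\xi_j-\xi_l+\tO(\e|\xi_j-\xi_l|),\qquad\tfrac12\partial_{\eta_j}d_{jl}^2=\eta_j-\eta_l+\tO(\e).\notag
\end{gather}
Moreover, in the $C^1$ sense in $(\xi,\eta)$,
\[
\Phi=\e^4h(\e\xi)(\alpha\eta^2+\beta)+\e^5g_1(\e\xi,\eta)+\e^6g_2(\e\xi,\eta)+\tO(\e^7).
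\]
Here $g_1(s,\eta)$ and $g_2(s,\eta)$ are polynomials in $\eta$ whose coefficients are smooth in $s$ and independent of $\e$, and $g_1$ is odd in $\eta$.
\end{Lem}

\begin{proof}
The function $|x-x'|^2-(r-r')^2$ vanishes when $s=s'$. So does its $s$-gradient, because $x-x'$ is then normal to $\Gamma$ while $\partial_sx$ is tangent. By Taylor's formula it equals $|s-s'|^2+\mathcal G[s-s',s-s']$, where the matrix $\mathcal G(s,s',r,r')$ is smooth and vanishes at the origin. This gives the formulas for $d_{jl}$.

For the last formula, insert into \eqref{Phi} the expansions
\begin{align*}
V-V(b')&=\tfrac12h(s)r^2+v_3(s)r^3+v_4(s)r^4+O(|r|^5),\\
\Delta V&=h(s)+h_1(s)r+h_2(s)r^2+O(|r|^3).
\end{align*}
The coefficient of $\e^5$ is $g_1=2\alpha v_3(s)\eta^3+\beta h_1(s)\eta$.
\end{proof}

\section{Some examples}\label{AC}

Let $N=2$, and let $\Gamma$ be one closed curve on which $h$ is a Morse function with $m$ maxima and $m$ minima. By Theorem \ref{T1}, every $k$-peak solution of small accuracy has some type $\mathbf k$. Since $h$ has one sign, $S\neq0$. So we may sum Theorem \ref{T2} over all types.

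If $\Gamma$ is a valley, the number of $k$-peak solutions concentrating on $\Gamma$, for $a$ slightly below $ka_*$, is the coefficient of $t^k$ in
\[
\Big(\frac{1+t}{1-t}\Big)^m .
\]
For $V=(x_1^2/a_1^2+x_2^2/a_2^2-1)^2$ with $0<a_1<a_2$, we have $h=8(a_1^{-2}\cos^2\vartheta+a_2^{-2}\sin^2\vartheta)$ at the point $(a_1\cos\vartheta,a_2\sin\vartheta)$. Thus $m=2$, and the number is $4k$.

If $\Gamma$ is a ridge, a minimum of $h$ contributes the factor $1/(1-t)$, and a maximum contributes $1+\sum_{n\ge1}2^{n-1}t^n=(1-t)/(1-2t)$. The product over all critical points is $(1-2t)^{-m}$. So for $a$ slightly above $ka_*$ there are exactly $2^k\binom{k+m-1}{k}$ solutions with $k$ peaks concentrating on $\Gamma$.

\begin{thebibliography}{99}

\bibitem{CLL} D. Cao, S. Li, P. Luo, Uniqueness of positive bound states with multi-bump for nonlinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 54 (2015), 4037--4063.

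\bibitem{DR} T. D'Aprile, D. Ruiz, Positive and sign-changing clusters around saddle points of the potential for nonlinear elliptic problems, Math. Z. 268 (2011), 605--634.

\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986), 397--408.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{Gross} E. P. Gross, Structure of a quantized vortex in boson systems, Nuovo Cimento 20 (1961), 454--477.

\bibitem{Grossi} M. Grossi, On the number of single-peak solutions of the nonlinear Schr\"odinger equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 261--280.

\bibitem{GLW} Y. Guo, C. Lin, J. Wei, Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose-Einstein condensates, SIAM J. Math. Anal. 49 (2017), 3671--3715.

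\bibitem{GS} Y. Guo, R. Seiringer, On the mass concentration for Bose-Einstein condensates with attractive interactions, Lett. Math. Phys. 104 (2014), 141--156.

\bibitem{GZZ} Y. Guo, X. Zeng, H.-S. Zhou, Energy estimates and symmetry breaking in attractive Bose-Einstein condensates with ring-shaped potentials, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 809--828.

\bibitem{HLLW} W. Hu, B. Li, W. Long, C. Wang, Existence and uniqueness of normalized multi-peak solutions for coupled nonlinear Schr\"odinger systems, arXiv:2604.27455.

\bibitem{KW} X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schr\"odinger equations, Adv. Differential Equations 5 (2000), 899--928.

\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LPWY} P. Luo, S. Peng, J. Wei, S. Yan, Excited states of Bose-Einstein condensates with degenerate attractive interactions, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 155.

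\bibitem{LPY} P. Luo, S. Peng, S. Yan, Excited states on Bose-Einstein condensates with attractive interactions, arXiv preprint, September 2019.

\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, J. Differential Equations 275 (2021), 882--919.

\bibitem{Pit} L. P. Pitaevskii, Vortex lines in an imperfect Bose gas, Soviet Phys. JETP 13 (1961), 451--454.

\bibitem{Roth} F. Roth, On the category of Euclidean configuration spaces and associated fibrations, Geom. Topol. Monogr. 13 (2008), 447--461.

\bibitem{Vas} V. A. Vassiliev, Cohomology of braid groups and the complexity of algorithms, Funct. Anal. Appl. 22 (1988), 182--190.

\bibitem{ZZ} C. Zhang, X. Zhang, Normalized clustering peak solutions for Schr\"odinger equations with general nonlinearities, arXiv:2307.00723.

\end{thebibliography}

\end{document}
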